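# Efimov Universality across a Feshbach Resonance at Finite Phase-Space Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal ratios between Efimov features are laws for three isolated atoms, but they are measured in gases. We extend them to a normal Bose gas at finite phase-space density. Through second order in the ratio of the scattering length $a$ to the thermal wavelength $\lambda$, the recombination rate in the gas follows from the vacuum rate with no new parameter, for a Feshbach resonance of any strength. At low density $n$, correlations multiply the rate by $1-6a\lambda^2n+236a^2\lambda n$, with both coefficients obtained in closed form. We derive the leading density shifts of all four features located in $^{39}$K by Xie *et al.* A scan at fixed $a/\lambda$ and $n\lambda^3$ reduces the density error of the three recombination features from order $n\lambda^2|a|$ to order $n|a|^3$, up to logarithms. The atom-dimer resonance keeps a universal shift.

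---

A few-body law is usually tested in a many-body sample, and the test is only as good as our knowledge of what the other particles do. Efimov physics [1,2] is a case in point. Three identical bosons near a Feshbach resonance show a recombination peak at $a_-<0$. For $a>0$ they show a recombination minimum at $a_+$, a maximum at $a_p$, and an atom-dimer relaxation peak at $a_*$. Zero-range theory [2,3] places neighboring features in the ratios $a_p/a_-=-1$, $a_*/a_-=-1.065$ and $a_+/a_-=-0.210$.

Xie *et al.* [4], building on Ref. [5], located all four features on one resonance in $^{39}$K. They found $-0.96(3)$, $-0.97(2)$ and $-0.271(7)$ for these ratios. Three effects separate such a measurement from the ideal law: range, temperature and density. Range corrections obey known universal relations [6], and temperature is handled by the three-body $S$ matrix [7–10]. All of these theories treat each collision as isolated. Yet the recombination data for $a>0$ in Ref. [4] start from peak phase-space densities near one.

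This Letter supplies the density dependence. The results are asymptotic expansions in $\epsilon=a/\lambda$, where $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$. They are derived by diagrammatic perturbation theory in the Supplemental Material, with remainders fixed by power counting. We assume a thermalized, uncondensed gas from which the reaction products escape, and a fixed inelasticity parameter $\eta>0$. The range of the forces may be comparable to $|a|$.

We begin with recombination in a uniform gas. Write the loss as $\dot n=-L_3^{\rm gas}n^3$, and define $z<1$ by $n\lambda^3={\rm Li}_{3/2}(z)$. Let $L_3(a,T)=L_3(a,0)[1+\delta(a,T)]$ be the usual Boltzmann-averaged coefficient for three isolated atoms. Then

$$
\frac{L_3^{\rm gas}}{L_3(a,0)}=1+A_1(z)\,\epsilon+A_2(z)\,\epsilon^2+\frac{{\rm Li}_{5/2}(z)}{{\rm Li}_{3/2}(z)}\,\delta(a,T), \tag{1}
$$

with a remainder of order $n|a|^3$ up to logarithms. The functions $A_1$ and $A_2$ do not depend on the three-body parameter, on $\eta$, or on the effective range. The first is

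$$
A_1=-\frac{24F(z)}{{\rm Li}_{3/2}(z)^2},\qquad F(z)=\sum_{p,q,r\ge1}\frac{z^{p+q+r}}{\sqrt{pqr}\,(r+p)(r+q)}, \tag{2}
$$

so that $A_1\to-6n\lambda^3$ at low density. The second is given for all $z$ by Eq. (S9). At low density $A_2\to c\,n\lambda^3$, with

$$
c=\frac{421\pi-42\sqrt3+20\sqrt3\ln12}{4\sqrt2}\simeq236.2 . \tag{3}
$$

The vacuum correction $\delta$ vanishes as $T\ln T$. At fixed phase-space density the $A_1$ term vanishes only as $\sqrt T$, so it is the leading correction at low temperature. It is also odd in $a$, and therefore treats the two sides of the resonance differently.

We next consider dilute dimers in the same gas, with complex atom-dimer scattering length $a_{\rm AD}$. To first order in $a_{\rm AD}/\lambda$, the relaxation coefficient is

$$
\beta_{\rm AD}^{\rm gas}=\beta_{\rm AD}(a,0)\,[1-2\,{\rm Re}(Ka_{\rm AD})], \tag{4}
$$

$$
K\lambda=4i\sqrt{\tfrac23}+\frac{1+i(4\sqrt2-2\sqrt3)}{3}\,n\lambda^3+O(n^2\lambda^6). \tag{5}
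$$

Equation (S12) gives $K$ for all $z$. The first term of Eq. (5) is the familiar unitarity correction. The real part of $K$ has no vacuum counterpart, and it displaces the resonance itself.

We define the features as extrema of $L_3/a^4$ or $\beta_{\rm AD}/a$. Table I lists their leading density shifts for the zero-range line shapes. For a common $n$ and $T$, with $x=n\lambda^2|a_-|$ and the measured $\eta=0.25$ [5], the density dependence of the three ratios is

$$
\frac{a_p}{a_-}=-(1-4.1x),\qquad \frac{a_*}{a_-}=-1.065\,(1-1.4x),\qquad \frac{a_+}{a_-}=-0.210\,(1+0.01x). \tag{6}
$$

These shifts add to the vacuum range and temperature corrections.

**Table I.** Leading relative density shift $\Delta\ln|a|$ of each feature, in units of $n\lambda^2|a|$, for a uniform nondegenerate gas. The sensitivity $\sigma$ is defined in Eq. (S13), and $s_0=1.00624$. Numbers are for $\eta=0.25$.

| Feature | Sensitivity $\sigma$ | Scan at fixed $n$, $T$ | Scan at fixed $a/\lambda$, $n\lambda^3$ |
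|---|---|---|---|
| $a_-$ | $\sinh^2\eta/2s_0^2$ | $+0.19$ | $0$ |
| $a_p$ | $(e^{2\eta}+1)/4s_0^2$ | $-3.92$ | $0$ |
| $a_+$ | $-(e^{2\eta}-1)/4s_0^2$ | $+0.96$ | $0$ |
| $a_*$ | $\sinh^2\eta/2s_0^2$ | $-1.15$ | $-0.71$ |

Equation (1) also shows how to remove the shifts. Scan $a$ with $T\propto a^{-2}$ and $n\propto|a|^{-3}$. The $A_1$ and $A_2$ terms are then constant and only rescale the amplitude. What remains is the vacuum thermal correction with a known weight. The features $a_-$, $a_p$ and $a_+$ can thus be recovered at any fixed $z<1$, with a density error of order $n|a|^3$ up to logarithms. This gains two powers of $a/\lambda$ over a scan at fixed $n$ and $T$.

*Discussion.* In a harmonic trap, statistics and interactions also reshape the cloud. Suppose the decay is analyzed with a Boltzmann profile at the true atom number and temperature, and let $\rho_0$ be the peak phase-space density of that profile. To first order in $\rho_0$,

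$$
\frac{L_3^{\rm app}}{L_3(a,T)}=1+\rho_0\left(0.314-7.45\,\epsilon+153\,\epsilon^2-0.115\,\delta\right). \tag{7}
$$

We apply this at the time-averaged temperatures tabulated in Ref. [4]. We ignore atom loss, which overestimates $\rho_0$.

For the minimum, $\epsilon=0.032$, $\rho_0\le0.73$ and $\eta=0.20$. The two interaction terms move $a_+$ by up to $+2.1\%$ and $-2.7\%$. Each is an order of magnitude below the observed 29% excess over the universal ratio. At these orders, equilibrium density effects do not account for the deviation of the fourth feature.

For the maximum, the two runs have $\epsilon=0.08$ and $0.11$, with $\rho_0\le0.29$ and $0.39$. The first-order shifts reach $-11\%$ and $-19\%$. The second-order terms are three to four times larger and of opposite sign, so the series does not yield a corrected $a_p$. It does show that density effects cannot be assumed to lie within the quoted 3% uncertainty.

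The two sharp peaks are much safer. The sensitivity of $a_-$ is twenty times smaller than that of $a_p$, and it was measured at $n\lambda^3<0.2$ [5]. For $a_*$, the peak densities of Ref. [4] give shifts of $-0.5\%$ to $-1.4\%$, against a quoted uncertainty of 1.6%. This is only an estimate, because $|Ka_{\rm AD}|$ is of order one on the peak. Our results do not explain the high-density suppression of the $a_-$ peak in Ref. [5], which has the opposite sign to Eq. (7).

Several earlier results underlie this work. Kagan, Svistunov and Shlyapnikov [11] related recombination to the local three-body correlator, and Ref. [12] gives the general local description of inelastic loss. The sum $F(z)$ appears in the second-order equation of state of the hard-sphere Bose gas [13], so Eq. (2) is a short consequence of that work. Three-body loss and correlations have been treated at the three-particle order of the virial expansion [14], whereas our density terms begin with four particles. Helfrich and Hammer [9] included the Bose distribution of the incoming particles in $\beta_{\rm AD}$, but not the occupation of intermediate states. That occupation enters the self-energy of a lossless impurity computed by Levinsen *et al.* [15]. To our knowledge, the second-order law (1), the constant (3), the medium term in Eq. (5) and the feature shifts are new.

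In summary, the Efimov ratios have a universal density dependence at leading order. We have computed it for all four measured features and given a scan that cancels it for three of them.

---

# Supplemental Material

## I. Reduction of the Loss Rate to Local Correlators

Recombination releases an energy of order $\hbar^2/ma^2=k_BT/2\pi\epsilon^2$ or more. For $|\epsilon|\ll1$ it is therefore local on the thermal scale. The loss rate is then an expectation value of local operators, with coefficients that do not depend on the state [11,12]:

$$
-\dot n=C_0\langle O_0\rangle+C_2\langle O_2\rangle+\dots,\qquad O_0=\psi^{\dagger3}\psi^3 . \tag{S1}
$$

Matching at threshold gives $C_0=L_3(a,0)/6$, and $C_2/C_0$ is of order $a^2$.

The relative momenta of three identical bosons form no symmetric vector and only one symmetric quadratic scalar, their relative kinetic energy. The two-derivative operator $O_2$ is thus $O_0$ weighted by this energy, averaged over the incoming and outgoing states. The difference of the two energies has zero expectation value in the ideal gas. At the order needed,

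$$
\langle O_2\rangle\propto{\rm Li}_{3/2}(z)^2\,{\rm Li}_{5/2}(z). \tag{S2}
$$

All other terms are of higher order. A four-body loss operator has a coefficient of order $\hbar a^7/m$ and contributes at relative order $na^3$. The effective range enters at order $a^2r_e/\lambda^3$. A second three-body vertex, elastic or inelastic, enters at order $\epsilon^4$.

We therefore need $\langle O_0\rangle$ to second order in the interaction $(g/2)\psi^{\dagger2}\psi^2$. We set $\hbar=k_BT=\lambda=1$, so that $g=2\epsilon$. Hartree–Fock insertions only shift the chemical potential and are absorbed in $z$. We expand the propagator in the fugacity, as in Ref. [16]:

$$
G(\mathbf r,\tau)=\sum_{t>0,\ t\equiv\tau\ ({\rm mod}\ 1)}z^tP_t(\mathbf r),\qquad P_t=t^{-3/2}e^{-\pi r^2/t}.
$$

Spatial integrals follow from $P_tP_{t'}=(t+t')^{-3/2}P_{tt'/(t+t')}$ and $P_t*P_{t'}=P_{t+t'}$. Each diagram becomes a sum of time integrals of $z^NU^{-3/2}$. Here $N$ is the total length of its lines, and $U$ is a polynomial in those lengths.

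Two-body loops produce $t^{-3/2}$ endpoint singularities. We take their Hadamard finite part (fp). This agrees with dimensional regularization, in which $g$ is the physical coupling.

In terms of the exact density and the connected local correlators,

$$
\langle O_0\rangle=6n^3+9n\kappa_4+\kappa_6 .
$$

With $X=(\mathbf r,\tau)$, Wick's theorem gives

$$
\kappa_4=-2g\int_XG(X)^2G(-X)^2+2g^2(T_{pp}+4T_{ph}),\qquad \kappa_6=36g^2T_6 . \tag{S3}
$$

The terms $T_{pp}$ and $T_{ph}$ are rings $\int_{X,Y}\Pi(X)\Pi(Y-X)\Pi(-Y)$, with $\Pi=G(X)^2$ and $\Pi=G(X)G(-X)$ respectively. The last term is

$$
T_6=\int_{X,Y}S(X)\,G(Y-X)\,S(-Y),\qquad S(X)=G(X)^2G(-X).
$$

Each vertex carries $2g$. The particle-particle ring has symmetry factor $1/2$, and there are two particle-hole rings. In $T_6$ there are $3\times3$ ways to distribute the six legs.

## II. First-Order Correction at Arbitrary Fugacity

We use the following elementary integral twice. For $Q(\tau)=C+B\tau-w\tau^2$ with $C,w>0$, an antiderivative of $Q^{-3/2}$ is $-2Q'/[(B^2+4wC)\sqrt Q]$. Hence

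$$
i\int_0^\infty d\theta\,Q(i\theta)^{-3/2}=\frac{2}{\sqrt C\,(B-2i\sqrt{wC})}. \tag{S4}
$$

Measure momenta so that an atom has energy $\pi k^2$, and let $n_j$ be Bose occupations. Doing the time integral in the first term of Eq. (S3) gives

$$
\int_XG(X)^2G(-X)^2=2\,\mathcal P\!\int d^3k_1d^3k_2d^3k_3\,\frac{n_1n_2(1+n_3+n_4)}{\Delta},
$$

where $\mathbf k_4=\mathbf k_1+\mathbf k_2-\mathbf k_3$ and $\Delta=2\pi(\mathbf k_1-\mathbf k_3)\cdot(\mathbf k_2-\mathbf k_3)$. The vacuum principal value has zero finite part. This leaves $4\,\mathcal P\!\int n_1n_2n_3/\Delta$.

Expand the three occupations in powers $z^p$, $z^q$, $z^r$, and write $\mathcal P(1/\Delta)={\rm Re}\,[\,i\int_0^\infty e^{-i\theta\Delta}d\theta\,]$. The momentum integral is Gaussian and equals $Q(i\theta)^{-3/2}$, with

$$
Q(\tau)=pqr+2pq\,\tau-(p+q+r)\tau^2 .
$$

The real part of Eq. (S4) is then $1/[\sqrt{pqr}\,(r+p)(r+q)]$. Thus $\kappa_4=-16\epsilon F(z)$ at first order, which gives Eq. (2).

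## III. Second-Order Correction and Matching to the Vacuum Rate

Equation (S3) gives

$$
\tfrac16\langle O_0\rangle=n^3(1+A_1\epsilon)+\epsilon^2W(z),\qquad W=12n(T_{pp}+4T_{ph})+24T_6 . \tag{S5}
$$

*Particle-particle ring.* Bubble $i$ has lines of lengths $u_i$ and $u_i+d_i$. The integer $d_i\ge0$ has multiplicity two when it is positive. The ring closes when $\sum u_i$ is a positive integer, and

$$
U=\prod_i(2u_i+d_i)\sum_i\frac{u_i(u_i+d_i)}{2u_i+d_i}.
$$

At order $z^2$, $U=4u_1u_2u_3$. At order $z^3$ there are six equal terms with $U=u_2u_3(2+6u_1)$. Both cases have $\sum u_i=1$. The finite-part convolution $u^{-3/2}*u^{-3/2}=4\pi\delta'(u)$ reduces each integral to a derivative at $u_1=1$:

$$
T_{pp}=-\frac{3\pi}{4}z^2-\frac{27\pi}{16\sqrt2}z^3+\dots \tag{S6}
$$

*Particle-hole ring.* Bubble $i$ has lines $t_i$ and $N_i-t_i$, with integer $N_i\ge1$ and integer $\sum t_i$. Here $U=N_1N_2N_3\sum_it_i(N_i-t_i)/N_i$.

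At order $z^3$ the regions $\sum t_i=1$ and $\sum t_i=2$ contribute equally. In the first, $U=2(t_1t_2+t_2t_3+t_3t_1)$. Integrating at fixed $s=t_1+t_2$ gives

$$
T_{ph}=\frac{z^3}{\sqrt2}\int_0^1\frac{4\,ds}{(4-3s)\sqrt{s(1-s)}}+\dots=\sqrt2\,\pi z^3+\dots \tag{S7}
$$

*Six-point diagram.* The lines of $S(X)$ have lengths $A-u$, $B-u$ and $u$, with positive integers $A,B$ and $0<u<\min(A,B)$. Primes denote the same quantities for $S(-Y)$. The connecting line has length $N-A-B-A'-B'+u+u'$, which must be positive. The two Gaussian rules give

$$
U=(AB-u^2)(A'B'-u'^2)(N-h-h'),\qquad h=\frac{AB(A+B-2u)}{AB-u^2}.
$$

This diagram diverges when both vertices approach $O_0$ from the same side in time. We take the finite part in the time separation of the farther vertex from $O_0$. This subtraction is local, so it only redefines $C_0$ and $C_2$.

Put $v=\min(A,B)-u$, and likewise $v'$. One integration is always done with

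$$
{\rm fp}\!\int_0^D\frac{dv}{[v(\alpha-\beta v)]^{3/2}}=-\frac{2(\alpha-2\beta D)}{\alpha^2\sqrt{D(\alpha-\beta D)}} .
$$

At order $z^3$, all four integers equal one, and $U=vv'(4-4v-4v'+3vv')$ on $v+v'<1$. Integrating over $v'$ leaves

$$
-\frac{1-3u}{4\sqrt3\,u^2(1-u)^2},
$$

whose finite-part integral over $(0,1)$ is $-1/(4\sqrt3)$.

At the end $u\to1$, however, our prescription cuts off $u'$ rather than $v$. With $v=yu'$, the logarithmically divergent part of the integrand is $u'^{-2}\phi(y)$, where $\phi=3(2+y)\,y^{-3/2}(4-y)^{-5/2}$. Moving the cutoff adds, after integration by parts,

$$
-{\rm fp}\!\int_0^1\phi\ln y\,dy={\rm fp}\!\int_0^1\left\{\frac{3/4}{[y(4-y)]^{1/2}}+\frac{3(y-2)/2}{[y(4-y)]^{3/2}}\right\}dy=\frac\pi4+\frac{\sqrt3}{2}.
$$

The $z^3$ coefficient of $T_6$ is therefore $\pi/4+5\sqrt3/12$.

At order $z^4$, positivity of the connecting line leaves three classes of $(A,B;A',B')$:

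| Class | Multiplicity | $U$ | Region |
|---|---|---|---|
| $(1,1;1,1)$ | 1 | $2vv'(u+u'+2uu')$ | $0<u,u'<1$ |
| $(2,1;1,1)$ | 4 | $v'[8u-6u^2-(2+4u-4u^2)v']$ | $0<v'<u<1$ |
| $(2,2;1,1)$ | 2 | $vv'[8u'-(2+4u')v]$ | $0<v<u'<1$ |

Integrate over $v'$ in the first two classes and over $v$ in the third. With $y^2=4u/(1-u)$, the first class gives

$$
\sqrt2I_1={\rm fp}\!\int_0^1\frac{(1+u)\,du}{\sqrt u\,(1-u)^{3/2}(1+3u)^2}={\rm fp}\!\int_0^\infty\frac{(y^2+2)(y^2+4)}{8(1+y^2)^2}\,dy=\frac{11\pi}{32}.
$$

For the other two, define $R=\sqrt{(1-u)(3-2u)}$, $M[f]={\rm fp}\int_0^1f\,du/R$ and $b=4-3u$. Partial fractions give

$$
\sqrt2I_2=M\!\left[-\frac1{8u^2}+\frac1{4u}+\frac1{8b^2}+\frac3{4b}\right],\qquad \sqrt2I_3=\frac18M\!\left[-\frac1{u^2}+\frac1u+\frac1{1-u}\right].
$$

With $\Lambda=(\ln12)/\sqrt3$, the required integrals are

$$
M[u^{-1}]=\Lambda,\qquad M[u^{-2}]=\frac{5\Lambda}{6}-\frac5{6\sqrt3},\qquad M[(1-u)^{-1}]=-2\sqrt3,
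$$

$$
M[b^{-1}]=\frac\pi3,\qquad M[b^{-2}]=\frac{3\sqrt3}4-\frac\pi6 .
$$

Adding $I_1+4I_2+2I_3$, we obtain

$$
T_6=\left(\frac\pi4+\frac{5\sqrt3}{12}\right)z^3+\frac1{\sqrt2}\left(\frac{121\pi}{96}+\frac{\sqrt3}{12}+\frac{5\Lambda}8\right)z^4+\dots \tag{S8}
$$

*Matching.* Equations (S5)–(S8), with $n=z+2^{-3/2}z^2+\dots$, give

$$
W=Vz^3+\frac1{\sqrt2}\left(\frac{203\pi}2+2\sqrt3+5\sqrt3\ln12\right)z^4+\dots,\qquad V=10\sqrt3-3\pi .
$$

By Eqs. (S1) and (S2), the full second-order term of $-\dot n/L_3(a,0)$ is $\epsilon^2[W+C'n^2{\rm Li}_{5/2}(z)]$. The number $C'$ contains $C_2$ and the subtraction scale. It carries all the dependence on short-range physics, and it is independent of $z$.

The limit $z\to0$ identifies $\delta=\epsilon^2(V+C')$. Eliminating $C'$ gives Eq. (1), with

$$
A_2(z)=\frac{W(z)}{{\rm Li}_{3/2}(z)^3}-V\,\frac{{\rm Li}_{5/2}(z)}{{\rm Li}_{3/2}(z)} . \tag{S9}
$$

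Since $n^2{\rm Li}_{5/2}=z^3+5z^4/(4\sqrt2)+\dots$, the constant $c$ is the $z^4$ coefficient of $W$ minus $5V/(4\sqrt2)$. This is Eq. (3).

*Checks.* Locality requires the divergences of $T_6$ to be proportional to $\langle O_0\rangle$ and $\langle O_2\rangle$. Summing the singular ends of the integrands above, at time separation $t$, gives

$$
-\frac{z^3+3z^4/2^{3/2}}{2\sqrt3\,t^2}+\frac{z^3+5z^4/2^{5/2}}{2\sqrt3\,t}.
$$

The numerators are the expansions of $n^3$ and $n^2{\rm Li}_{5/2}$, as required.

The second term implies $\delta\simeq4\sqrt3\,\epsilon^2\ln\epsilon^{-2}$. At collision energy $\hbar^2k^2/m$, with $\langle k^2\rangle=6\pi/\lambda^2$, this is a relative correction $(2/\pi\sqrt3)(ka)^2\ln[1/(ka)^2]$. The same constant $2/(\pi\sqrt3)$ is the ratio of the sixth- and fourth-order leading logarithms of the Efimov function, found independently from the three-body integral equation [10].

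## IV. Atom-Dimer Relaxation in a Thermal Gas

A dimer at $\mathbf R$ couples to the atoms through $g'\hat n(\mathbf R)$, where $g'=\frac32a_{\rm AD}$ in our units and ${\rm Im}\,g'<0$. Its survival probability is $\langle\mathcal U^\dagger\mathcal U\rangle$, with $\mathcal U$ the nonunitary evolution operator. The second cumulant is

$$
-(g'^2-|g'|^2)\int_{t_1>t_2}\langle\delta n(t_1)\,\delta n(t_2)\rangle+{\rm c.c.},
$$

where $\delta n$ is the density fluctuation at the dimer. Using $g'^2-|g'|^2=2ig'\,{\rm Im}\,g'$, the decay rate is

$$
\Gamma=-2\,{\rm Im}\,g'\,[\,n-2\,{\rm Re}(ig'\chi)\,],\qquad \chi=\int_0^\infty dt\,\langle\delta n(t)\,\delta n(0)\rangle . \tag{S10}
$$

This is Eq. (4), with $K=3i\chi/2n$. At fixed $n$, atom-atom interactions enter only at the next order.

In imaginary time, the correlator is $G(X)G(-X)$ averaged over the dimer displacement, whose distribution is $P_{\tau(1-\tau)/2}$. It equals $\sum_{j\ge0,\,l\ge1}z^{j+l}Q_{jl}(\tau)^{-3/2}$, where

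$$
Q_{jl}=jl+\tfrac12(3l-j)\,\tau-\tfrac12(2+j+l)\,\tau^2 . \tag{S11}
$$

Set $\tau=it$ and apply Eq. (S4), taking the finite part for $j=0$. This gives

$$
K\lambda=\frac1{{\rm Li}_{3/2}(z)}\left[\frac{8i}3\sum_{l\ge1}\frac{z^l\sqrt{1+l/2}}{l^2}+\sum_{j,l\ge1}\frac{6\,z^{j+l}}{\sqrt{jl}\,\big(3l-j-2i\sqrt{2jl(2+j+l)}\big)}\right]. \tag{S12}
$$

The single sum contributes $i$ times the mean atom-dimer wave number to $K$, as two-body unitarity requires. The double sum comes from occupied intermediate states. Expanding in $z$ gives Eq. (5).

## V. Feature Shifts and Trap Average

Let $f$ be a line shape, and let primes denote derivatives with respect to $\ln|a|$. Multiplying $f$ by $1+\xi$, with $\xi$ small, moves an extremum by

$$
\Delta\ln|a|=\sigma\,\xi',\qquad \sigma=-f/f'' . \tag{S13}
$$

The zero-range line shapes [2] are $f\propto\{\sin^2[s_0\ln(a/a_i)]+\sinh^2\eta\}^{-1}$ for the peaks $a_i=a_-$ and $a_*$. For total recombination at $a>0$, $f\propto e^{2\eta}-\cos[2s_0\ln(a/a_+)]$, up to terms of relative size $e^{-2\pi s_0}\simeq0.002$. These give the sensitivities in Table I.

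For recombination at fixed $n$ and $T$, the leading density term is $\xi'=-6a\lambda^2n$.

For relaxation we use $a_{\rm AD}=a\{1.46+2.15\cot[s_0\ln(a/a_*)+i\eta]\}$ [2]. At the peak,

$$
\xi'=-2\,{\rm Re}\left[Ka\left(\frac{2.15\,s_0}{\sinh^2\eta}+1.46-2.15\,i\coth\eta\right)\right].
$$

The density-dependent part of Eq. (5) then gives the entry $-1.15$. When $a/\lambda$ and $n\lambda^3$ are held fixed, $Ka$ is constant and only the first term in parentheses survives. The shift is then $-(2.15/3s_0)\,a\lambda^2n$, independent of $\eta$.

In a trap we use the local density approximation. The second cluster coefficient of the unbound atoms is $b_2=2^{-5/2}-2\epsilon+O(\epsilon^3)$ [13]. At fixed atom number and temperature, the density is related to the Boltzmann profile $n_B$ by

$$
n=n_B\left[1+2b_2\lambda^3\,(n_B-\langle n_B\rangle)\right],
$$

where $\langle n_B\rangle$ is the density-weighted mean. For a harmonic trap, $\int n_B^k\,d^3r\propto k^{-3/2}n_B(0)^k$. Integrating Eq. (1) over the cloud gives

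$$
\frac{L_3^{\rm app}}{L_3(a,T)}=1+\rho_0\left\{6b_2\left[\left(\tfrac34\right)^{3/2}-2^{-3/2}\right]+\left(\tfrac34\right)^{3/2}\left(-6\epsilon+c\,\epsilon^2-2^{-5/2}\delta\right)\right\},
$$

which is Eq. (7).

The recombination shifts in the Discussion are the two terms of $\sigma\rho_0(-7.45\epsilon+307\epsilon^2)$ at $\eta=0.20$. We took $\rho_0=2^{3/2}\langle n\rangle_i\lambda_i^3(T_i/\bar T)^3$, using the initial densities $\langle n\rangle_i$, initial temperatures $T_i$ and mean temperatures $\bar T$ of Ref. [4].

## References

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[2] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[3] A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008); K. Helfrich, H.-W. Hammer, and D. S. Petrov, Phys. Rev. A **81**, 042715 (2010).

[4] X. Xie *et al.*, arXiv:2008.00396.

[5] R. Chapurin *et al.*, Phys. Rev. Lett. **123**, 233402 (2019).

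[6] C. Ji, E. Braaten, D. R. Phillips, and L. Platter, arXiv:1506.02334.

[7] E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, Phys. Rev. A **78**, 043605 (2008).

[8] B. S. Rem *et al.*, Phys. Rev. Lett. **110**, 163202 (2013).

[9] K. Helfrich and H.-W. Hammer, EPL **86**, 53003 (2009).

[10] Z. Wang, arXiv:2612.35019.

[11] Yu. Kagan, B. V. Svistunov, and G. V. Shlyapnikov, JETP Lett. **42**, 209 (1985).

[12] E. Braaten, H.-W. Hammer, and G. P. Lepage, arXiv:1607.08084.

[13] K. Huang, C. N. Yang, and J. M. Luttinger, Phys. Rev. **105**, 776 (1957); T. D. Lee and C. N. Yang, Phys. Rev. **105**, 1119 (1957).

[14] F. Werner and Y. Castin, arXiv:1210.1784; M. Barth and J. Hofmann, arXiv:1506.06751.

[15] J. Levinsen, M. M. Parish, R. S. Christensen, J. J. Arlt, and G. M. Bruun, arXiv:1708.09172.

[16] X. Leyronas, arXiv:1109.4794.
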